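\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\W{{\cal W}}
\def\tr{{\mathrm{tr}\,}}
\def\Re{{\mathrm{Re}\,}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{A conformally invariant spectrum of closed surfaces in the $n$-space and the Willmore functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Grinevich and Taimanov \cite{GT} proved that the Floquet multipliers of a torus in $\R^4$ are conformal invariants. Their paper belongs to a program which seeks conformally invariant spectral data of a surface that contain its Willmore energy
$$
\W=\int_\Sigma |H|^2\,d\mu .
$$
The spectral curve provides such data for tori in $\R^3$ and $\R^4$.

In this paper we construct data of this kind for every closed surface $\Sigma\subset\R^n$, of any genus and codimension, orientable or not. Let $H$ be the mean curvature vector, let $\perp$ denote the projection onto the normal space at $x$, and put
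\beq
\label{T}
\xi(x,y)=H(x)+2\,\frac{(x-y)^\perp}{|x-y|^2},\qquad
Tf(y)=\frac1{4\pi}\int_\Sigma|\xi(x,y)|^2f(x)\,d\mu(x).
\eeq
We prove that

\begin{itemize}
\item
the operator $T$ is conformally invariant and has a real discrete spectrum. Its largest eigenvalue is $\W/4\pi-1$, and the regularized sum of its eigenvalues gives the Euler characteristic. Together with the conformal structure, $T$ determines the surface up to a conformal transformation of $\bar\R^n$
\end{itemize}

\noindent (see Theorems \ref{th-spec} and \ref{th-trace}).

This operator measures the difference between the Green function of the surface and the logarithm of the distance in $\R^n$. The classical inequalities of Reilly \cite{Reilly} and Li--Yau \cite{LY} bound the first eigenvalue of the Laplace operator from above in terms of $\W$. It turns out that $\W$ controls the whole spectrum, and from both sides when $\W<8\pi$:

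\begin{itemize}
\item
for every conformal metric on $\Sigma$ and every $k\ge1$, the $k$-th eigenvalue $\lambda_k$ of the Laplace operator and the $k$-th eigenvalue $\ell_k$ of the kernel $-\log|x-y|$ satisfy
$$
8\pi-\W\ \le\ 2\lambda_k\ell_k\ \le\ \W,
$$
with equalities for the round sphere. In particular, in the induced metric, $\lambda_1\,(\mathrm{diam}\,\Sigma)^2\ge 8\pi/\W-1$
\end{itemize}

\noindent (see Theorem \ref{th-comp} and Corollaries \ref{cor-eig}--\ref{cor-trace}). No constant here depends on the genus or on the codimension.

The same kernel yields lower bounds for $\W$. Kusner conjectured that $\W\ge6\pi$ for all closed surfaces which are not topological spheres. We confirm this for two classes:

\begin{itemize}
\item
in every genus and codimension, $\W>6\pi$ for oriented surfaces in $S^n$ which are preserved, with their orientation, by the antipodal map. Also $\W\ge6\pi$ for oriented minimal surfaces in $S^n$ with zero volume trivector
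\end{itemize}

\noindent (see Theorems \ref{th-anti} and \ref{th-min}).

For orientable surfaces of positive genus the expected sharp bound is $2\pi^2$. We do not reach it, and we do not prove Kusner's conjecture in general.

\section{The Willmore functional and the inverted surfaces}

\subsection{The spectral curve and the Willmore problem}

The Weierstrass representation attaches to a torus in $\R^3$ or $\R^4$ a periodic Dirac operator whose potential $U$ satisfies $\W=4\|U\|^2_{L^2}$ \cite{T1,T3}. The energy can be read off from the asymptotics of the spectral curve of this operator. The conformal invariance of the multipliers was established in \cite{GS} for $\R^3$ and in \cite{GT} for $\R^4$, and a construction of the curve by Darboux transforms is given in \cite{BLPP}. Bloch varieties of surfaces of higher genus in $\R^3$ and $\R^4$ were introduced in \cite{T4}.

The proof in \cite{GT} rests on the observation that an infinitesimal inversion is a Darboux transformation whose kernel is the immersion itself, normalized to vanish at a point of the surface. We use the finite inversions centered at all points of the surface. By Lemma \ref{lem-kernel} below, $|\xi(\cdot,y)|^2d\mu$ is the Willmore density of the surface inverted at $y$. For $n\le 4$ this is four times the squared modulus of its Dirac potential, but the definition needs neither spinors nor periodicity.

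Let us recall what is known about lower bounds. Li and Yau \cite{LY} showed that $\W\ge8\pi$ for surfaces with a double point and that $\W\ge6\pi$ for projective planes. The inequality $\W\ge2\pi^2$ was proved

1) for antipodally symmetric surfaces of odd genus in $S^3$ by Ros \cite{Ros}, see also Topping \cite{Topping};

2) for all surfaces of positive genus in $S^3$ by Marques and Neves \cite{MN};

3) for tori in every $S^n$ by Ni and Wang \cite{NW};

4) for oriented Lagrangian surfaces in $\R^4$ by Lee and Yeon \cite{LeeYeon}, and for linearly full minimal surfaces of codimension at least seven by Wang and Xie \cite{WX}.

It also holds for sufficiently large genus \cite{KLS}. Concerning Kusner's conjecture \cite{Kusner}, Bernstein and Ketover \cite{BK} obtained $\W\ge6\pi$ for surfaces in $\R^4$ with nonzero Euler number. For general surfaces of higher genus in higher codimension both problems are open.

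\subsection{The kernel}

Unless stated otherwise, $\Sigma$ is a smooth closed connected surface embedded in $\R^n$. We denote by $B$ its second fundamental form, by $H=\frac12\tr B$ its mean curvature vector, by $B^\circ$ the trace-free part of $B$, and by $K$ the Gaussian curvature. We write $r=|x-y|$ and
$$
D(f,g)=\int_\Sigma\nabla f\cdot\nabla g\,d\mu,\qquad D(f)=D(f,f),\qquad \tau=\frac{\W}{4\pi}-1 .
$$

\begin{lemma}
\label{lem-kernel}
For every $y\in\Sigma$ we have, in the sense of distributions in $x$,
\beq
\label{basic}
\Delta\log r^2=4\pi\delta_y+|\xi(x,y)|^2-|H(x)|^2 .
\eeq
The measure $|\xi(x,y)|^2d\mu(x)$ is preserved by conformal transformations of $\bar\R^n$. It equals the Willmore density of the image of $\Sigma$ under the inversion centered at $y$.
\end{lemma}

{\it Proof}. Put $z=x-y$. Then $\Delta r^2=4+4H\cdot z$ and $|\nabla r^2|^2=4r^2-4|z^\perp|^2$. Hence for $x\ne y$
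$$
\Delta\log r^2=\frac{4H\cdot z}{r^2}+\frac{4|z^\perp|^2}{r^4}=|\xi|^2-|H|^2 .
$$
The flux of $\nabla\log r^2$ through a small circle around $y$ tends to $4\pi$. This gives (\ref{basic}).

Let a conformal transformation multiply the metric by $e^{2u}$. It preserves $(|H|^2-K)d\mu$, and so it adds $-\Delta u\,d\mu$ to $|H|^2d\mu$. It adds $u(x)+u(y)$ to $\log r^2$. Therefore $(\Delta\log r^2+|H|^2)d\mu$ is unchanged. For the inversion centered at $y$ we have $u=-\log r^2$, which proves the last statement.

\medskip

By (\ref{basic}), every smooth function $f$ satisfies
\beq
\label{green}
f(y)+Tf(y)=\frac1{4\pi}\int_\Sigma\log r^2\,\Delta f(x)\,d\mu(x)+\frac1{4\pi}\int_\Sigma|H|^2f\,d\mu .
\eeq
For $f=1$ this is the known identity behind the Li--Yau inequality, a limit case of Simon's monotonicity formula \cite{Simon}:
\beq
\label{mass}
\int_\Sigma|\xi(x,y)|^2d\mu(x)=\W-4\pi\quad\mbox{for all $y\in\Sigma$},\qquad\mbox{i.e.}\quad T1=\tau .
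\eeq

\begin{lemma}
\label{lem-pdo}
$T$ is a classical pseudodifferential operator of order $-2$. Its principal symbol $\sigma(x,p)$ changes sign when the covector $p$ is rotated by $\pi/4$. For a unit vector $v$, the limit of $|\xi(x,\exp_x\rho v)|^2$ as $\rho\to0$ is $|B^\circ(v,v)|^2$, and its mean over $v$ is $\frac12(|H|^2-K)$.
\end{lemma}

{\it Proof}. Let $y=\exp_x\rho v$. By Taylor's formula, $(y-x)/\rho$ and $(y-x)^\perp/\rho^2$ are smooth in $(x,\rho,v)$ up to $\rho=0$, where they equal $v$ and $\frac12B(v,v)$. So $\xi$ is smooth in these variables and equals $-B^\circ(v,v)$ at $\rho=0$.

Thus the kernel of $T$ is smooth off the diagonal, and near the diagonal it expands in homogeneous terms of degrees $0,1,2,\dots$ Such kernels define classical operators of order $-2$, and the principal symbol is the Fourier transform of the leading term \cite[Ch.~7]{Taylor}.

Write $v=(\cos\theta,\sin\theta)$ and $B^\circ(v,v)=a\cos2\theta+b\sin2\theta$. The Gauss equation says that $|a|^2+|b|^2=|H|^2-K$. Hence
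$$
|B^\circ(v,v)|^2=\tfrac12(|H|^2-K)+\Re(q\,e^{4i\theta})
$$
for some complex number $q$. For $p\ne0$ the Fourier transform of a constant vanishes, and that of $e^{4i\theta}$ is a constant multiple of $|p|^{-2}e^{4i\arg p}$. The lemma follows.

\begin{lemma}
\label{lem-umb}
Let $y_1\ne y_2$. If $\xi(x,y_1)=\xi(x,y_2)=0$ on an open set $O\subset\Sigma\setminus\{y_1,y_2\}$, then $O$ consists of umbilic points.
\end{lemma}

{\it Proof}. Invert at $y_2$ and move the image of $y_1$ to the origin. By Lemma \ref{lem-kernel}, on the image of $O$ we have $H=0$ and $x^\perp=0$. Differentiating the second equation gives $B(\cdot,x)=0$. Since $x\neq0$ and $B$ is trace-free, $B=0$. Inversions preserve umbilic points, and the lemma is proved.

\medskip

For a round sphere $\xi=0$. By (\ref{mass}) and Lemma \ref{lem-umb}, $\tau>0$ for every other surface.

\section{The spectrum and the Green function}

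By Lemma \ref{lem-pdo}, $T$ is compact on $L^2(\Sigma)$, and its root vectors for nonzero eigenvalues are smooth. Its kernel is not symmetric in general. However, $T$ is symmetric with respect to the Dirichlet integral.

\begin{lemma}
\label{lem-sym}
For smooth real functions $f$ and $g$,
\beq
\label{sym}
2\pi D(f+Tf,g)=\iint_{\Sigma\times\Sigma}\log\frac1r\;\Delta f(x)\,\Delta g(y)\,d\mu(x)\,d\mu(y).
\eeq
This expression is positive if $f=g$ is not constant.
\end{lemma}

{\it Proof}. Multiply (\ref{green}) by $-2\pi\Delta g(y)$ and integrate. The constant term drops out and we get (\ref{sym}). Further,
$$
\log\frac1r=\int_0^\infty\big(e^{-tr^2}-e^{-t}\big)\frac{dt}{2t}.
$$
The measure $\Delta f\,d\mu$ has zero total mass, and the Gaussian has a positive Fourier transform. This gives the positivity.

\begin{theorem}
\label{th-spec}
Let $\Sigma\subset\R^n$ be different from a round sphere.

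1. The operator $T$ is preserved by all conformal transformations of $\bar\R^n$ which keep $\Sigma$ compact.

2. The spectrum of $T$ is real. The number $t_0=\tau$ is an algebraically simple eigenvalue, and the other nonzero eigenvalues $t_1,t_2,\dots$ satisfy
$$
|t_k|<\tau,\qquad t_k>-1 .
$$

3. If a conformal diffeomorphism $\Sigma\to\tilde\Sigma\subset\R^n$ intertwines $T$ and $\tilde T$, then it extends to a conformal transformation of $\bar\R^n$.
\end{theorem}

{\it Proof}. Part 1 is contained in Lemma \ref{lem-kernel}.

2. Let $\Lambda=\sqrt{-\Delta}$, let $\Lambda^{-1}$ be zero on constants, and put
$$
S=\Lambda T\Lambda^{-1}.
$$
This is a classical operator of order $-2$ with principal symbol $\sigma$. Since $T$ preserves constants, $S\Lambda=\Lambda T$, and therefore
\beq
\label{S}
\langle S\Lambda f,\Lambda g\rangle_{L^2}=D(Tf,g).
\eeq
By Lemma \ref{lem-sym}, $S$ is self-adjoint and its eigenvalues exceed $-1$. The operator $\Lambda$ identifies smooth functions modulo constants with smooth functions of zero mean. So the nonzero eigenvalues of $T$, with algebraic multiplicities, are $\tau$ and the nonzero eigenvalues of $S$.

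Let $t\ne0$ be an eigenvalue of $S$. Then $Tf=tf+c$ for a nonconstant smooth real $f$ and a constant $c$. By (\ref{mass}), the norm of $T$ on continuous functions is $\tau$. If $t\ne\tau$, we make $c=0$ by adding a constant to $f$. If $t=\tau$, the functions $\tau^{-k}T^kf=f+kc/\tau$ are uniformly bounded, and again $c=0$. Thus $Tf=tf$ and $|t|\le\tau$.

Suppose that $t=\tau$, and let $Z_+$ and $Z_-$ be the sets of maxima and minima of $f$. For $y\in Z_\pm$ the equality $Tf(y)=\tau f(y)$ forces $\xi(\cdot,y)$ to vanish outside $Z_\pm$.

Suppose that $t=-\tau$. Normalize $f$ so that $\max f=\max|f|=1$, and put $Z_\pm=\{f=\pm1\}$. Now for $y\in Z_\pm$ the function $\xi(\cdot,y)$ vanishes outside $Z_\mp$.

In either case (\ref{mass}) shows that both sets have positive measure, so each contains two points. By Lemma \ref{lem-umb} and continuity, the complements of $Z_+$ and of $Z_-$ consist of umbilic points. These complements cover $\Sigma$, so $\Sigma$ is a round sphere. This contradiction proves that $|t|<\tau$.

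3. Identify the two surfaces. By (\ref{basic}),
$$
\Delta\log(r^2/\tilde r^2)\,d\mu=|\tilde H|^2d\tilde\mu-|H|^2d\mu ,
$$
and the right-hand side does not depend on $y$. So $\log(r^2/\tilde r^2)$ is the sum of a function of $x$ and a function of $y$. Being symmetric, it has the form $u(x)+u(y)$.

Let $Y$ and $\tilde Y$ be the standard lifts of the surfaces to the light cone in $\R^{n+1,1}$, for which $\langle Y(x),Y(y)\rangle=-r^2/2$. The families $Y(x)$ and $e^{u(x)}\tilde Y(x)$ have the same scalar products. Their spans contain timelike vectors and hence are nondegenerate. Therefore $Y(x)\mapsto e^{u(x)}\tilde Y(x)$ extends to an isometry of the spans, and then to an isometry of $\R^{n+1,1}$. It induces the required transformation, and the theorem is proved.

\begin{theorem}
\label{th-comp}
Let $\Sigma$ be a closed connected surface immersed in $\R^n$, and let $f$ be a nonconstant smooth real function on it. Then
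\beq
\label{comp}
(8\pi-\W)\,D(f)\le\iint_{\Sigma\times\Sigma}\log\frac1{r^2}\;\Delta f(x)\,\Delta f(y)\,d\mu\,d\mu\le\W\,D(f).
\eeq
For a round sphere both inequalities are equalities. For every other embedded surface both are strict.
\end{theorem}

{\it Proof}. For an embedded surface the middle term is $4\pi D(f)+4\pi D(Tf,f)$. For a round sphere $T=0$. Otherwise $\|S\|<\tau$ by Theorem \ref{th-spec}, and (\ref{S}) gives $|D(Tf,f)|<\tau D(f)$. It remains to note that $4\pi(1+\tau)=\W$ and $4\pi(1-\tau)=8\pi-\W$.

For an immersion $F$ we apply this to $(F,\varepsilon F_1)$, where $F_1$ is any embedding in a Euclidean space, and let $\varepsilon\to0$. The metrics and the mean curvatures converge smoothly. The kernels converge in $L^1$, because $\log r\le\log r_\varepsilon\le\mathrm{const}$ and $\log r$ is integrable. The theorem is proved.

\medskip

Take any metric in the conformal class of $\Sigma$, with area form $\nu$ and positive Laplace eigenvalues $\lambda_1\le\lambda_2\le\dots$ Let $\ell_1\ge\ell_2\ge\dots$ be the eigenvalues of the quadratic form
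$$
L(\varphi)=\iint\log\frac1r\;\varphi(x)\varphi(y)\,d\nu\,d\nu
$$
on the functions of zero mean in $L^2(\nu)$. They depend only on the measure $\nu$ in $\R^n$.

\begin{corollary}
\label{cor-eig}
For all $k\ge1$ we have $8\pi-\W\le2\lambda_k\ell_k\le\W$.
\end{corollary}

{\it Proof}. Given $\varphi$, solve $\Delta f\,d\mu=\varphi\,d\nu$. Then $D(f)$ is the value at $\varphi$ of the quadratic form of the Green operator, whose eigenvalues are $1/\lambda_k$. Now apply (\ref{comp}) and the min-max principle.

\begin{corollary}
\label{cor-l1}
1. Let $d$ be the diameter of $\Sigma$ in $\R^n$. Then in the induced metric
$$
\lambda_1d^2\ge\frac{8\pi}{\W}-1 .
$$

2. If $\Sigma$ is a minimal surface of area $A$ in the unit sphere $S^n$, then
$$
\lambda_1\ge\min\left\{2,\ \frac{8\pi-A}{(1-\log2)\,A}\right\}.
$$
\end{corollary}

{\it Proof}. 1. The inverse stereographic projection with center $y$ and scale $\rho$ multiplies areas by $4\rho^2/(\rho^2+r^2)^2$, which is at least $\rho^{-2}$ for $r\le\rho$. The area of the image in the unit sphere is at most $\W$. Hence $\mu\{r\le\rho\}\le\W\rho^2$ and
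$$
\int_\Sigma\log\frac dr\,d\mu(x)=\int_0^d\mu\{r\le\rho\}\,\frac{d\rho}\rho\le\frac{\W d^2}2 .
$$
The kernel $\log(d/r)$ is symmetric and nonnegative, and it represents $L$. So $2\ell_1\le\W d^2$, and Corollary \ref{cor-eig} applies.

2. Here $\W=A$. Put $s=x\cdot y$, so that $r^2=2(1-s)$, $\Delta s=-2s$ and $|\nabla s|^2\le1-s^2$. The function $\psi(s)=-\log\frac{1-s}2\big/(1+s)$ is smooth and increasing on $[-1,1)$. Therefore
$$
\mathrm{div}(\psi\nabla s)\le\big((1-s^2)\psi\big)'=1+\log\frac{1-s}2 .
$$
The field $\psi\nabla s$ has no flux at $y$, and $\int s\,d\mu=0$. So the nonnegative kernel $k=-\log(1-s)-s$ satisfies $\int k\,d\mu(x)\le(1-\log2)A$.

If $\lambda_1<2$, a first eigenfunction $\varphi$ is orthogonal to the constants and to the coordinates. By (\ref{comp}),
$$
\frac{8\pi-A}{\lambda_1}\,\|\varphi\|^2\le\iint k\,\varphi(x)\varphi(y)\,d\mu\,d\mu\le(1-\log2)\,A\,\|\varphi\|^2 ,
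$$
which proves the claim.

\medskip

The threshold $8\pi$ in part 1 cannot be raised. For two almost coinciding spheres joined by a small catenoid, $\W\to8\pi$ and $\lambda_1d^2\to0$. Part 2 may be compared with the bound $\lambda_1\ge1$ of Choi and Wang \cite{CW}, which uses the domains bounded by the surface and so is confined to $S^3$.

In the four-space the upper bound in (\ref{comp}) is a trace inequality.

\begin{corollary}
\label{cor-trace}
For every closed surface $\Sigma$ in $\R^4$ and every $u\in C_0^\infty(\R^4)$,
$$
\int_\Sigma|\nabla^\Sigma u|^2d\mu\le\frac{\W}{16\pi^2}\int_{\R^4}(\Delta u)^2dx .
$$
For a round sphere the constant is the best possible.
\end{corollary}

{\it Proof}. In $\R^4$ we have $\Delta^2\log(1/|x|)=8\pi^2\delta$. So for a smooth $f$ on $\Sigma$ and the measure $m=\Delta f\,d\mu$, which has zero mass, duality gives
$$
\sup_u\frac{D(u|_\Sigma,f)^2}{\|\Delta u\|^2_{L^2(\R^4)}}
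=\sup_u\frac{(\int u\,dm)^2}{\|\Delta u\|^2_{L^2(\R^4)}}
=\frac1{8\pi^2}\iint\log\frac1r\,dm\,dm\le\frac{\W}{16\pi^2}D(f).
$$
Taking $f=u|_\Sigma$ we obtain the inequality. For a round sphere the last step is an equality, and the sharpness follows from $D(u|_\Sigma,f)^2\le D(u|_\Sigma)D(f)$.

\medskip

{\sc Remark 1.} The model for this section is the Neumann--Poincar\'e operator of a plane curve. Lemma \ref{lem-sym} corresponds to Plemelj's symmetrization \cite{KPS}, and the numbers $t_k$ to the Fredholm eigenvalues. The bound $|t_k|<\tau$ plays the role of Ahlfors' estimate of these eigenvalues by the quasiconformality of the curve \cite{Ahlfors}. Conformally invariant energies of plane curves are expressed through related operators in \cite{MW}.

\section{Proof of the trace formula}

In general $T$ is not of trace class. Nevertheless its positive and negative eigenvalues cancel well enough to be summed.

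\begin{theorem}
\label{th-trace}
For every closed connected surface embedded in $\R^n$,
$$
\lim_{\varepsilon\to0}\ \sum_{k\ge0}\frac{t_k^3}{t_k^2+\varepsilon^2}=\frac{\W}{8\pi}-\frac{\chi(\Sigma)}4 .
$$
Hence the spectrum of $T$ determines both $\W=4\pi(1+t_0)$ and $\chi(\Sigma)$.
\end{theorem}

{\it Proof}. For a round sphere both sides vanish, so let $\tau>0$. Let $\varphi_0,\varphi_1,\dots$ be an orthonormal eigenbasis of $-\Delta$ in the induced metric, and let $P=e^{\varepsilon\Delta}$, $\varepsilon>0$, have the kernel $p_\varepsilon$. We have $\langle T\varphi_0,\varphi_0\rangle=\tau$ and $\langle T\varphi_j,\varphi_j\rangle=\langle S\varphi_j,\varphi_j\rangle$ for $j\ge1$. The heat kernel is asymptotically radial as $\varepsilon\to0$, so by Lemma \ref{lem-pdo}
$$
\tau+\tr(SP)=\frac1{4\pi}\iint p_\varepsilon|\xi|^2d\mu\,d\mu\ \longrightarrow\ \frac1{8\pi}\int_\Sigma(|H|^2-K)\,d\mu=\frac{\W}{8\pi}-\frac\chi4 .
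$$
Put $X=S/\varepsilon$ and
$$
\Phi(t)=\frac{t^3}{1+t^2}=t-\Psi(t),\qquad\Psi(t)=\frac12\left(\frac1{t-i}+\frac1{t+i}\right).
$$
It remains to prove that
\beq
\label{goal}
\varepsilon\,\tr\big(\Phi(X)-XP\big)\to0 .
\eeq

First we remove the low frequencies. Fix $\delta>0$ and a smooth function $0\le\eta\le1$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put
$$
Q=\eta(-\varepsilon\Delta/\delta),\qquad X_\delta=QXQ .
$$
By Weyl's law, the number $N$ of eigenvalues $\lambda_j\le2\delta/\varepsilon$ is at most $C(1+\delta/\varepsilon)$. Here and below $C$ depends only on $\Sigma$. We have
$$
\big(\Phi(X)-XP\big)-\big(\Phi(X_\delta)-X_\delta P\big)=(X-X_\delta)(1-P)-\big(\Psi(X)-\Psi(X_\delta)\big).
$$
The rank of $X-X_\delta$ is at most $2N$. By the resolvent identity, $\Psi(X)-\Psi(X_\delta)$ has rank at most $4N$, and its norm is at most $1$. In the basis $\varphi_j$ the operator $(X-X_\delta)(1-P)$ has at most $N$ nonzero diagonal entries. Each of them is bounded by $\lambda_j|\langle S\varphi_j,\varphi_j\rangle|\le\|S\Delta\|$. Thus replacing $X$ by $X_\delta$ changes the expression in (\ref{goal}) by at most $C(\varepsilon+\delta)$.

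Now we use the semiclassical calculus with $h=\sqrt\varepsilon$ \cite[Ch.~14]{Zworski}. Since $Q$ cuts off a neighborhood of the zero section, $X_\delta$ is a semiclassical operator of order $-2$ with the real principal symbol
$$
\sigma_\delta=\eta(|p|^2/\delta)^2\,\sigma(x,p).
$$
The operator $1+X_\delta^2\ge1$ is elliptic of order zero, and its inverse belongs to the calculus. Hence $X_\delta^3(1+X_\delta^2)^{-1}-X_\delta P$ is a semiclassical operator of order $-6$. For such an operator, $h^2$ times the trace tends to $(2\pi)^{-2}$ times the integral of the principal symbol:
$$
\varepsilon\,\tr\big(\Phi(X_\delta)-X_\delta P\big)\to\frac1{4\pi^2}\int_{T^*\Sigma}\big(\Phi(\sigma_\delta)-\sigma_\delta e^{-|p|^2}\big)\,dx\,dp .
$$
The function $\Phi$ is odd. By Lemma \ref{lem-pdo}, the integrand changes sign under the rotation of $p$ by $\pi/4$, so the integral is zero.

Therefore the upper limit of the modulus of the expression in (\ref{goal}) is at most $C\delta$. Since $\delta$ is arbitrary, the theorem is proved.

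\section{Lower bounds for the Willmore functional}

In this section $\Sigma$ is an oriented surface in the unit sphere $S^n\subset\R^{n+1}$ and $H_0$ is its mean curvature vector in $S^n$. Thus $\W=\int(1+|H_0|^2)d\mu$. We denote the area by $A$ and the oriented unit tangent bivector at $x$ by $E_x$. For $x,y\in\Sigma$ we put $s=x\cdot y$ and denote

\begin{itemize}
\item
by $\alpha$ the component of $y$ orthogonal to $x$ and to $T_x\Sigma$;
\item
by $\beta$ the component of $x$ orthogonal to $y$ and to $T_y\Sigma$.
\end{itemize}

As functions of $x$, they satisfy $\nabla s=y-sx-\alpha$ and $\Delta s=-2s+2H_0\cdot\alpha$. Substituting $r^2=2(1-s)$ in (\ref{basic}), we rewrite (\ref{mass}) as
\beq
\label{mass-s}
\int_\Sigma\left|\frac\alpha{1-s}-H_0(x)\right|^2d\mu(x)=\W-4\pi .
\eeq
The exchange of $x$ and $y$ exchanges $\alpha$ and $\beta$. So for every weight $w(s)\ge0$
\beq
\label{swap}
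\iint w\,|\alpha||\beta|\le\iint w\,|\alpha|^2=\iint w\,|\beta|^2 .
\eeq

Fix $y$ and an oriented orthonormal basis $e_1,e_2$ of $T_y\Sigma$. Let $x_i=x\cdot e_i$, and consider the form $\omega=x_1dx_2-x_2dx_1$ on $\Sigma$ and the functions
$$
\Gamma=\langle x\wedge E_x,\,y\wedge E_y\rangle,\qquad J=s\Gamma-\langle E_x,E_y\rangle .
$$

\begin{lemma}
\label{lem-forms}
We have $|J|\le|\alpha||\beta|$ and
$$
d\,\frac\omega{1-s^2}=-\frac{2J}{(1-s^2)^2}\,d\mu,\qquad
d\,\frac\omega{1-s}=-\left(\Gamma+\frac{(2-s)J}{(1-s)^2}\right)d\mu .
$$
\end{lemma}

{\it Proof}. Put $c=\langle E_x,E_y\rangle$, so that $d\omega=2c\,d\mu$. Expanding the determinant $\Gamma$ gives $ds\wedge\omega=(sc-\Gamma)d\mu$. Both formulas follow.

Let $u_i=x_i/\sqrt{1-s^2}$. Then $\omega/(1-s^2)=u_1du_2-u_2du_1$, so
$$
du_1\wedge du_2=-\frac{J}{(1-s^2)^2}\,d\mu .
$$
The $u_i$ are components of the unit vector $(x-sy)/\sqrt{1-s^2}$. Its differential is $\Pi/\sqrt{1-s^2}$, where $\Pi$ is the projection onto the orthogonal complement of $x$ and $y$. Hence $J=-(1-s^2)\langle\Pi E_x,\Pi E_y\rangle$.

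On $T_x\Sigma$ the projection $\Pi$ removes only the component along the unit vector $(y-sx)/\sqrt{1-s^2}$. So $|\Pi E_x|$ is the length of the normal part of this vector, which is $|\alpha|/\sqrt{1-s^2}$. Likewise $|\Pi E_y|=|\beta|/\sqrt{1-s^2}$, and the lemma is proved.

\begin{theorem}
\label{th-anti}
Let $\Sigma\subset S^n$ be a closed connected oriented surface such that $x\mapsto-x$ maps $\Sigma$ onto itself and preserves its orientation. Then $\W>6\pi$.
\end{theorem}

{\it Proof}. The replacement of $y$ by $-y$ changes the signs of $s$ and $\alpha$. The half-sum of the identities (\ref{mass-s}) for $y$ and $-y$ is, by the parallelogram law,
\beq
\label{par}
\W-4\pi=\int_\Sigma\frac{|\alpha|^2}{(1-s^2)^2}\,d\mu(x)+\int_\Sigma\left|\frac{s\alpha}{1-s^2}-H_0\right|^2d\mu(x).
\eeq

The integral of $\omega/(1-s^2)$ over a small positive circle around $y$ tends to $2\pi$. The same holds at $-y$, since the antipodal map preserves this form and the orientation. By Stokes' theorem and Lemma \ref{lem-forms},
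\beq
\label{twopi}
2\pi=\int_\Sigma\frac{J}{(1-s^2)^2}\,d\mu(x)\le\int_\Sigma\frac{|\alpha||\beta|}{(1-s^2)^2}\,d\mu(x).
\eeq
We integrate over $y$ and apply (\ref{swap}). This shows that the mean value over $y$ of the first integral in (\ref{par}) is at least $2\pi$. Hence $\W\ge6\pi$.

In the case of equality, $H_0(x)=s\alpha/(1-s^2)$ for all $y\ne\pm x$. Since $\Sigma$ is connected, for each $x$ there is a point $y$ with $s=0$. So $H_0=0$, and $\alpha=0$ whenever $s\ne0$. Letting $y\to x$ we see that $\Sigma$ is totally geodesic. But the antipodal map reverses the orientation of a great sphere. The theorem is proved.

\medskip

For minimal surfaces no symmetry is needed, and the bound involves the {\sl volume trivector}
$$
V=\int_\Sigma x\wedge E_x\,d\mu\in\Lambda^3\R^{n+1}.
$$
Its components are three times the algebraic volumes enclosed by the projections of $\Sigma$ to the coordinate three-spaces.

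\begin{theorem}
\label{th-min}
Every closed connected oriented minimal surface immersed in $S^n$ satisfies
$$
A\ge6\pi-\frac{|V|^2}{2A},
$$
with equality for a great sphere. In particular, $A\ge6\pi$ if $V=0$.
\end{theorem}

{\it Proof}. A surface with a double point has $A\ge8\pi$ \cite{LY}, so we may assume that $\Sigma$ is embedded. By (\ref{mass-s}),
\beq
\label{M}
M:=\iint\frac{|\alpha|^2}{(1-s)^2}=A(A-4\pi).
\eeq

Fix $y$. We have $\nabla s\cdot\nabla|\beta|^2=-2s|\beta|^2-2\alpha\cdot\beta$ and $|\nabla s|^2=1-s^2-|\alpha|^2$. Therefore
$$
\frac12\,\mathrm{div}\,\frac{|\beta|^2\nabla s}{(1-s)^2}=\frac{|\beta|^2}{1-s}-\frac1{(1-s)^2}\left(\alpha\cdot\beta+\frac{|\alpha|^2|\beta|^2}{1-s}\right).
$$
Since $\alpha\cdot(x-y)=-|\alpha|^2$ and $\beta\cdot(x-y)=|\beta|^2$, the expression in the last brackets equals $\alpha\cdot R\beta$, where $R$ is the reflection in the hyperplane orthogonal to $x-y$. So it is at most $|\alpha||\beta|$. The vector field on the left is $O(r)$ near $y$. Integrating in $x$ and $y$ and using (\ref{swap}), we get
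\beq
\label{M1}
\iint\frac{|\alpha|^2}{1-s}\le M .
\eeq

The integral of $\omega/(1-s)$ over a small positive circle around $y$ tends to $4\pi$. By Lemma \ref{lem-forms},
$$
4\pi=\int_\Sigma\left(\Gamma+\frac{(2-s)J}{(1-s)^2}\right)d\mu(x).
$$
We integrate over $y$ and note that $\iint\Gamma=|V|^2$. By (\ref{swap}), (\ref{M}) and (\ref{M1}),
$$
4\pi A-|V|^2\le\iint\left(\frac{|\alpha|^2}{(1-s)^2}+\frac{|\alpha|^2}{1-s}\right)\le2A(A-4\pi).
$$
This is the required inequality. For a great sphere $A=|V|=4\pi$, and the theorem is proved.

\medskip

{\sc Remark 2.} An isometry which preserves $\Sigma$ sends $V$ to $V$ or to $-V$, according to its action on the orientation. So $V=0$ whenever the symmetry group of $\Sigma$ admits no nonzero trivector with this property.

\section{Examples}

\subsection{The Veronese surface}

The map $p\mapsto\sqrt{3/2}\,(p\otimes p-\frac13)$, $p\in S^2$, embeds $\R P^2$ in $S^4$ with $\W=6\pi$. If $\vartheta$ is the angle between $p$ and $q$, then $r^2=3\sin^2\vartheta$. Let $d\nu$ be the area form of the metric of curvature one, of total mass $2\pi$. In this metric $\Delta\log\sin^2\vartheta=-2$, and $|H|^2d\mu=3\,d\nu$. By (\ref{basic}), $|\xi|^2d\mu=d\nu$.

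Thus $T$ has rank one, and its only nonzero eigenvalue is $\frac12$. The trace formula reads $\frac12=\frac34-\frac14$.

\subsection{The Clifford tori}

For the torus $(e^{ia},e^{ib})/\sqrt2$ in $S^3$ we have $r^2=2-\cos a-\cos b$, where $a$ and $b$ now denote the differences of the coordinates. The operator $T$ is the convolution with
$$
\frac1{8\pi}\left(\frac{\cos a-\cos b}{2-\cos a-\cos b}\right)^2da\,db .
$$
Its eigenfunctions are $e^{i(ka+lb)}$. The largest eigenvalue is $\frac\pi2-1$, and by (\ref{green}) the others are
$$
t_{kl}=-1-\frac{k^2+l^2}{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}\log(2-\cos a-\cos b)\cos ka\,\cos lb\,da\,db .
$$
For instance, $t_{10}=\pi-3$.

It is shown in \cite{GT} that the spectral curve of this torus is smooth, while that of its stereographic image in $\R^3$ has two double points. The operators $T$ of these two tori coincide, by Theorem \ref{th-spec}.

Finally, for this torus $J=|\alpha|^2=|\beta|^2=\frac14(\cos a-\cos b)^2$, so (\ref{swap}) and (\ref{twopi}) are equalities. The difference $2\pi^2-6\pi$ between the conjectured bound and Theorem \ref{th-anti} is exactly the second integral in (\ref{par}), which our proof discards.

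\end{document}
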